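# Tree heights in the stationary Eden model on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stationary Eden model a forest grows from the bottom layer of $G\times\mathbb Z_+$, where $G$ is a Cayley graph. We prove that in the undirected model a tree reaches height $n$ with probability at most $4n/\phi(c\log^2 n)$, where $\phi$ is the growth function of $G$. Hence on every group of exponential growth all moments of the height are finite, and the width and volume have critical moment exactly one. For the directed model on a Cayley graph of small spectral radius, which every nonamenable group possesses, we show that the probability is $\exp(-\Theta(n^{1/3}))$. Over any nonamenable group the front has bounded variance.

## 1. Introduction

An aggregate grown from an infinite base is a random forest with a translation invariant law. Benjamini proposed this symmetry as a way into aggregation models that are otherwise hard to analyse. Berger, Kagan and Procaccia [5] carried out the idea for internal DLA, and Antunović and Procaccia [2] for the model of Eden [10]. The latter proved that all trees are finite over any Cayley graph, extending a theorem of Deijfen and Häggström [8] for $\mathbb Z^d$. They asked for the asymptotics of the heights and widths of the trees, and which moments of the height are finite. We study these questions on groups of fast growth.

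Let $G$ be the Cayley graph of an infinite group with identity $o$, for a finite symmetric generating set $\Sigma\not\ni o$, and put $D=|\Sigma|$. Let $\phi(r)$ be the size of a ball of radius $r$ in $G$. Let $\rho$ be the spectral radius, that is, the $\ell^2$ norm of the transition operator of simple random walk. The group is nonamenable exactly when $\rho<1$.

As in [2], there are two graphs on $G\times\mathbb Z_+$.

- In the undirected graph $\overline G$, the vertex $(x,k)$ is joined to $(x,k+1)$ and, if $k\ge1$, to $(xs,k)$ for each $s\in\Sigma$.
- In the directed graph $\widehat G$, edges lead from $(x,k)$ to $(xs,k+1)$ for $s\in\Sigma$. We let paths run upwards.

Give the edges independent exponential weights. Almost surely each vertex $v$ has a unique lightest path from the base $G\times\{0\}$, called its geodesic, and we write $\tau(v)$ for the weight of this path. The geodesics starting at $(x,0)$ form a tree, denoted $\overline T(x)$ or $\widehat T(x)$. These trees are the clusters of the Eden process started from the whole base. For a tree $T$, let $h(T)$ be its highest level, $w_k(T)$ its number of vertices at level $k$, $w(T)=\max_k w_k(T)$ its width, and $|T|$ its number of vertices.

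The first result holds on every Cayley graph.

**Theorem 1.1.** *There are constants $c,C>0$, depending on $G$, such that for all large $n$*
$$\frac1{2\phi(Cn)}\le \mathbf P\big[h(\overline T(o))\ge n\big]\le\frac{4n}{\phi(c\log^2 n)}.$$

The new part is the upper bound. For groups of exponential growth it reads $\exp(-c\log^2n)$. It shows that all moments of the height are finite whenever
$$\log\phi(r)/\sqrt r\to\infty. \tag{1.1}$$
This condition also holds for Grigorchuk's group of intermediate growth [11]. By the lower bound, some moment is infinite when the growth is polynomial. Thus for a linear or solvable group, the height has all moments if and only if the group is not virtually nilpotent.

The second result identifies the order of decay.

**Theorem 1.2.** *There is an absolute constant $\rho_0>0$ with the following property. If $\rho\le\rho_0$, then there are $c,C>0$ such that for all large $n$*
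$$\exp(-Cn^{1/3})\le\mathbf P\big[h(\widehat T(o))\ge n\big]\le\exp(-cn^{1/3}).$$

This applies to free groups of large rank. By a theorem of Thom [16], every finitely generated nonamenable group has Cayley graphs of arbitrarily small spectral radius, so it applies to some Cayley graph of every such group.

In both settings we obtain the critical moment of the width and of the volume.

**Theorem 1.3.** *Let $T=\overline T(o)$ and assume (1.1), or let $T=\widehat T(o)$ and assume $\rho\le\rho_0$. Then for $p>0$*
$$\mathbf E[w(T)^p]<\infty\iff\mathbf E[|T|^p]<\infty\iff p<1 .$$

Finally, over a nonamenable group the front does not roughen.

**Theorem 1.4.** *Let $\rho<1$, and let the weights be i.i.d. and nonnegative with second moment $m_2<\infty$. Then $\operatorname{Var}\tau(o,n)\le 2m_2/(1-\rho)$ in $\overline G$, for all $n$. The same bound holds for the passage time between $(o,x)$ and $(o,y)$ in the product $G\times H$, for any connected locally finite graph $H$ and any $x,y\in H$.*

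When $G$ is a regular tree, Benjamini and Maillard [4] bounded the fluctuations of this last passage time logarithmically and conjectured that they are of order one. Theorem 1.4 confirms their conjecture for weights of finite variance.

Sharp tails for the heights of geodesic trees are known in exactly solvable last passage percolation in the plane, where they are power laws [3, 13]. We know of no earlier matching bounds for the models above. The exponent $1/3$ is the one for critical branching processes with an absorbing barrier, found by Kesten [12] for branching Brownian motion and by Aïdékon and Jaffuel [1] for branching random walk. It is closely related to the velocity correction of Brunet and Derrida [6]. The proof of Theorem 1.2 follows that picture. Since our paths meet and share edges, we replace independence by an expansion in the spirit of Brydges and Spencer [7]. The proof of Theorem 1.1 uses a different mechanism, in which the maxima over nested intervals are treated in a way reminiscent of Dekking and Host [9].

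Our upper bounds say nothing for groups of polynomial growth. In particular, we do not prove the decay $n^{-2/3}$ expected for $G=\mathbb Z$.

Section 2 collects three simple lemmas. Section 3 treats general base graphs and proves Theorem 1.1. Section 4 proves Theorem 1.2, and Section 5 proves Theorems 1.3 and 1.4.

## 2. Notation and preliminary results

We omit hats and bars when the model is clear or a statement holds in both. The constants $c,C>0$ may depend on $G$ and may change from line to line. For a path $\gamma=(\gamma_0,\dots,\gamma_n)$ with edge weights $\omega_1,\dots,\omega_n$, we write $S_k=\omega_1+\dots+\omega_k$. The *outside weights* are the weights of the edges not in $\gamma$. Let $\tau^\gamma(v)$ be the passage time from the base to $v$ using no edge of $\gamma$. It depends only on the outside weights.

The first lemma is the form of the mass transport principle used in [2].

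**Lemma 2.1.** *Consider a property of vertices, which may depend on the weights, and which is invariant under the group. The expected number of vertices of $T(o)$ at level $k$ having the property equals the probability that $(o,k)$ has it. In particular $\mathbf E[w_k(T(o))]=1$.*

*Proof.* Translate by $x^{-1}$. The probability that $(x,k)$ lies in $T(o)$ and has the property equals the probability that $(o,k)$ lies in $T(x^{-1})$ and has it. Sum over $x$. ∎

**Lemma 2.2.** *Give $\overline G$ exponential weights of mean one, and let $a=e^{-2}/(D+2)$. The probability that some self-avoiding path of $\ell$ edges from a given vertex has weight less than $a\ell$ is at most $e^{-\ell}$.*

*Proof.* The probability is at most $(D+2)^\ell(a\ell)^\ell/\ell!\le((D+2)ae)^\ell$. ∎

The next lemma is standard; see Lyons and Nazarov [14]. For a function $F$ of the weights and a group element $x$, put $F_x(\omega)=F(x^{-1}\omega)$. Define $\mathcal PF=D^{-1}\sum_{s\in\Sigma}F_s$.

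**Lemma 2.3.** *Suppose the weights are i.i.d. and the group acts on the edges with finite stabilizers. If $F\in L^2$ and $\mathbf EF=0$, then $\|\mathcal PF\|_2\le\rho\|F\|_2$.*

*Proof.* Write the orthogonal Hoeffding decomposition $F=\sum_AF^A$ over finite nonempty sets $A$ of edges. Then $\|(\mathcal PF)^A\|_2\le D^{-1}\sum_s\|F^{sA}\|_2$. Each set $A$ has a finite stabilizer, so the $\ell^2$ space of its orbit embeds equivariantly in $\ell^2(G)$. The averaging operator on that space therefore has norm at most $\rho$. ∎

## 3. General base graphs

In this section we work in $\overline G$, with weights of mean one.

Here is the idea. A tall tree which is never wide contains a long geodesic that always has another tree nearby. Its passage times must then stay in a narrow band around values determined by the outside weights. Speeding up a short piece of a geodesic leaves it a geodesic, and costs little probability. Because the band is narrow, the position of that piece can nearly be recovered afterwards, so different positions produce nearly disjoint events. Repeating the operation shows that such geodesics are very rare.

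Let $\mu$ be the law of $n$ independent exponentials of mean one. Call a measurable set $\Omega\subset(0,\infty)^n$ *decreasing* if lowering coordinates never takes a point out of $\Omega$.

**Lemma 3.1.** *There are absolute constants $K_0,c_0>0$ such that the following holds. Let $K\ge K_0$ and $\ell$ be integers, let $a,W>0$, and put $N=3^K$. Assume $\ell\ge4W/a$ and $n\ge N\ell$. Let $\Omega\subset(0,\infty)^n$ be decreasing and let $b_1,\dots,b_N$ be real numbers. Put*
$$s_j=S_{j\ell}-S_{(j-1)\ell},\qquad X_j=b_j-S_{j\ell},$$
*and let $\mathcal A$ be the set of $\omega\in\Omega$ with $|X_j|\le W$ and $s_j\ge a\ell$ for all $j\le N$. Then*
$$\mu(\mathcal A)\le\exp(4W/a-c_0K^2)\,\mu(\Omega).$$

*Proof.* Put $\delta=1000W/K$ and $m=\lfloor K/1000\rfloor$, so that $m\delta\le W\le a\ell/4$. For $0\le i\le m$ define
$$\mathcal A_i=\{\omega\in\Omega:\ |X_j|\le W+i\delta\ \text{ and }\ s_j\ge a\ell-i\delta\ \text{ for all }j\le N\}.$$

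*Speeding up a block.* For $t\le N$, let $\Phi_t$ multiply the $\ell$ weights of the $t$-th block by $1-\delta/s_t$. This lowers $s_t$ by $\delta$. It raises $X_j$ by $\delta$ for $j\ge t$, and leaves $X_j$ unchanged for $j<t$.

For $i<m$, the map $\Phi_t$ sends $\mathcal A_i$ injectively into $\mathcal A_{i+1}$. It increases the density of $\mu$. Its Jacobian is $(1-\delta/s_t)^{\ell-1}$, which is at least $e^{-4\delta/a}$ because $s_t\ge a\ell/2\ge2\delta$. Hence
$$\mu(\Phi_t\mathcal E)\ge e^{-4\delta/a}\mu(\mathcal E)\qquad\text{for }\mathcal E\subset\mathcal A_i. \tag{3.1}$$

*Few positions look modified.* Divide $\{1,\dots,N\}$ repeatedly into left, middle and right thirds. This gives a ternary tree of intervals of depth $K$. For an interval $I$ let $M(I)=\max_{j\in I}X_j$. Call an internal node *uneven* if the values of $M$ on two of its children differ by at least $\delta/2$. Let $U(t)$ be the number of uneven ancestors of the leaf $t$, and call $t$ *marked* if $U(t)\ge K/12$.

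We claim that
$$\text{every }\omega\in\mathcal A_m\text{ has at most }Ne^{-K/200}\text{ marked leaves.} \tag{3.2}$$
Walk from the root to a uniformly chosen leaf $t$. Along the walk $M$ never increases. Let $Z$ be the number of steps at which it decreases by at least $\delta/2$. Since $|X_j|\le2W$ for all $j$, we have $Z\le8W/\delta=K/125$. At an uneven node, the next step is of this kind with conditional probability at least $1/3$. Averaging one step at a time shows that $(6/5)^{U(t)}2^{-Z}$ has mean at most one. So the fraction of marked leaves is at most
$$(5/6)^{K/12}\,2^{K/125}\le e^{-K/200}.$$

*Most modifications are visible.* Call $t$ *suitable* for $\omega$ if it is not marked and at least $K/6$ steps of the walk to $t$ go to a middle child. The number of middle steps is binomial with mean $K/3$. By this and (3.2), every $\omega\in\mathcal A_m$ has at least $N/2$ suitable leaves once $K_0$ is large.

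Let $t$ be suitable for $\omega$. More than $K/12$ of its ancestors are not uneven and contain $t$ in their middle child. At such an ancestor, $\Phi_t$ leaves $M$ unchanged on the left child and raises it by $\delta$ on the right child, so the node becomes uneven. Thus $t$ is marked for $\Phi_t\omega$.

*Conclusion.* For $i<m$, these observations with (3.1) and (3.2) give
$$\frac N2e^{-4\delta/a}\mu(\mathcal A_i)\le\sum_t\mu\big(\Phi_t\{\omega\in\mathcal A_i:\ t\text{ suitable}\}\big)\le\sum_t\mu\{\omega\in\mathcal A_{i+1}:\ t\text{ marked}\}\le Ne^{-K/200}\mu(\mathcal A_{i+1}).$$
Iterating $m$ times, we obtain
$$\mu(\mathcal A)\le\big(2e^{-K/200}\big)^me^{4W/a}\mu(\Omega),$$
which proves the lemma. ∎

*Proof of Theorem 1.1.* We start with the upper bound. Let $R=\lceil c_1\log^2n\rceil$, where $c_1$ is a small constant chosen below. Take $a$ from Lemma 2.2, and put $W=C_1R$ and $\ell=\lceil4W/a\rceil$. For a vertex $v=(x,k)$ with $k\ge1$, let $B(v)$ be the set of vertices $(y,k)$ with $y$ within distance $R$ of $x$ in $G$.

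Call $v$ *deep* if all of $B(v)$ lies in one tree. Call $v$ *irregular* if at least one of the following holds:

- the passage time from $v$ to some vertex of $B(v)$ exceeds $W$;
- some self-avoiding path of $\ell$ edges from $v$ has weight less than $a\ell$.

The first event has probability at most $(D+1)^R\,2^Re^{-W/2}$. Fix $C_1\ge1$ so large that this is at most $e^{-R}$. By Lemma 2.2, a vertex is then irregular with probability at most $2e^{-R}$.

If $T(o)$ has a deep vertex at level $k$, then $w_k(T(o))\ge\phi(R)$. By Lemma 2.1 and Markov's inequality, the probability that $T(o)$ has a deep or irregular vertex at one of the levels $1,\dots,n$ is at most
$$n/\phi(R)+2ne^{-R}. \tag{3.3}$$

Let $\Gamma_n$ be the set of self-avoiding paths of $n$ edges that start at $(o,0)$ and do not return to the base. Fix $\gamma\in\Gamma_n$ and condition on the outside weights. Let $\Omega_\gamma$ be the set of weight vectors on $\gamma$ for which $\gamma$ is a lightest path from the base to $\gamma_n$. This set is decreasing. Distinct geodesics have distinct endpoints, so Lemma 2.1 gives
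$$\sum_{\gamma\in\Gamma_n}\mathbf E\,\mu(\Omega_\gamma)\le\sum_{k=1}^n\mathbf E[w_k(T(o))]=n. \tag{3.4}$$

Put $K=\lfloor\log_3(n/\ell)\rfloor$, which is at least $\frac12\log n$ for large $n$. For $j\le3^K$ define
$$b_j=\min\{\tau^\gamma(u):u\in B(\gamma_{j\ell})\}.$$
These numbers depend only on the outside weights. Let $\mathcal A_\gamma\subset\Omega_\gamma$ be the set defined in Lemma 3.1, taken to be empty if some $b_j$ is infinite.

Suppose that $h(T(o))\ge n$ and that the event estimated in (3.3) does not occur. Then $T(o)$ contains some $\gamma\in\Gamma_n$, and we claim that the weights of $\gamma$ lie in $\mathcal A_\gamma$. Let $v=\gamma_{j\ell}$, so that $\tau(v)=S_{j\ell}$.

- Since $v$ is not irregular, $s_j\ge a\ell$, and $|\tau(u)-S_{j\ell}|\le W$ for all $u\in B(v)$. As $\tau^\gamma\ge\tau$, this gives $b_j\ge S_{j\ell}-W$.
- Since $v$ is not deep, some $u\in B(v)$ lies in another tree. Its geodesic avoids $\gamma$, so $b_j\le\tau^\gamma(u)=\tau(u)\le S_{j\ell}+W$.

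This proves the claim. Lemma 3.1, (3.3) and (3.4) now yield
$$\mathbf P[h(T(o))\ge n]\le\frac n{\phi(R)}+2ne^{-R}+n\exp(4C_1R/a-c_0K^2).$$
If $c_1$ is small, the last term is at most $ne^{-R}$ for large $n$. Since $\phi(r)\le(D+1)^r$, we can choose $c$ with $\phi(c\log^2n)\le\min\{\phi(R),e^R\}$. The upper bound follows.

For the lower bound we argue as in [2]. With probability tending to one, the vertical path to $(o,n)$ has weight less than $2n$. By Lemma 2.2, with probability at least $1/2$ the geodesic of $(o,n)$ therefore has fewer than $Cn$ edges, for a suitable $C$. By Lemma 2.1, the expected number of vertices of $T(o)$ at level $n$ with such a short geodesic is at least $1/2$. There are never more than $\phi(Cn)$ of them. ∎

## 4. Nonamenable base graphs

In this section we work in $\widehat G$ and assume $\rho\le\rho_0$, where $\rho_0$ is a sufficiently small absolute constant. Scaling the weights does not change the forest, so we let them have mean $D$.

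We use three elementary facts. At most $(\rho D)^r$ paths join two given vertices that are $r$ levels apart. We have $1/D\le\rho^2$. The part of $\widehat G$ between two levels is symmetric under turning it upside down.

### 4.1. Counting optimal paths

Call a path *optimal* if it is the lightest path between its endpoints. Choose a path $\gamma$ of $n$ steps from $(o,0)$ uniformly at random. Let $q_n(\omega)$ be the conditional probability that $\gamma$ is optimal, given that its weights are $\omega\in(0,\infty)^n$. There are $D^n$ paths, so for $F\ge0$
$$\sum_\gamma\mathbf E\big[F(\text{weights of }\gamma);\ \gamma\text{ optimal}\big]=\int F(\omega)\,q_n(\omega)\,e^{-S_n/D}\,d\omega. \tag{4.1}$$

For $i<j$, let $V_{ij}$ be the event that some path from $\gamma_i$ to $\gamma_j$ uses no edge of $\gamma$ and is lighter than $H=S_j-S_i$. Then $\gamma$ is optimal exactly when no $V_{ij}$ occurs. Put $r=j-i$. Conditionally on $\gamma$ and its weights,
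$$\mathbf P[V_{ij}]\le\frac{(\rho H)^r}{r!},\qquad\mathbf P[V_{ij}^c]\ge e^{-H}. \tag{4.2}$$
The first inequality is a union bound over at most $(\rho D)^r$ paths. For the second, require all other edges leaving $\gamma_i$ to be heavier than $H$.

The next lemma says that, after an exponential tilt, the weights along an optimal path behave like the steps of a centred random walk.

**Lemma 4.1.** *There are $\lambda,\sigma>0$ and $\kappa\in(0,1)$ with the following properties. Put $Y_k=S_k-\kappa k$ and*
$$\nu_n(d\omega)=q_n(\omega)\,e^{-S_n/D-\lambda Y_n}\,d\omega .$$

1. *The total mass of $\nu_n$ has a finite positive limit. Under the normalized measure, $Y_n/\sqrt n$ converges in law to $N(0,\sigma^2)$.*
2. *We have $\nu_{n+m}\le\nu_n\otimes\nu_m$.*
3. *For real $|\theta|\le1/2$ and $0\le i\le j\le n$, we have $\nu_n\big(e^{\theta(Y_j-Y_i)}\big)\le Ce^{C\theta^2(j-i)}$.*

*Proof.* Let $I[s,t]$ be the indicator that no $V_{ij}$ with $s\le i<j\le t$ occurs. Define
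$$J_m=\sum_{0=t_0<\dots<t_k=m}(-1)^{k-1}\prod_{l=1}^kI[t_{l-1},t_l].$$
Separating the last factor of each product shows that $I[0,n]=\sum_{m=1}^nJ_m\,I[m,n]$. For complex $\beta$ with $|\beta-e|\le1$, put $z_0=1$ and
$$z_n(\beta)=\int q_n(\omega)e^{-\beta S_n}d\omega,\qquad\Pi_m(\beta)=\int\mathbf E[J_m\mid\omega]\,e^{-\beta S_m}d\omega .$$
The variable $J_m$ depends only on the steps and edges below level $m$, and $I[m,n]$ only on those above. By independence and translation invariance,
$$z_n=\sum_{m=1}^n\Pi_mz_{n-m},\qquad\Pi_1=1/\beta. \tag{4.3}$$

Let $m\ge2$. Clearly $|J_m|\le2^m$. Suppose that for some $0<t<m$, no event $V_{ij}$ with $0\le i<t<j\le m$ occurs. Then the terms of $J_m$ with and without the division point $t$ cancel in pairs. So $J_m=0$ unless the intervals $[i,j]\subset[0,m]$ for which $V_{ij}$ occurs cover $[0,m]$.

In that case take a minimal subcover, and keep either its odd-numbered or its even-numbered members. This produces a family of such intervals with disjoint interiors and total length at least $m/2$. There are at most $3^m$ families of integer intervals in $[0,m]$ with disjoint interiors.

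Put $b=\operatorname{Re}\beta\ge1$, and let the weights on $\gamma$ be independent exponentials of rate $b$. By (4.2), $V_{ij}$ then has probability at most $(\rho/b)^r\binom{2r-1}{r}\le(4\rho)^r$. These events are independent for intervals with disjoint interiors. Hence
$$|\Pi_m(\beta)|\le b^{-m}\,2^m3^m(4\rho)^{m/2}\le(12\sqrt\rho)^m .$$

By (4.3), the generating function of the $z_n$ is
$$\sum_nz_n\zeta^n=\Big(1-\zeta/\beta-\sum_{m\ge2}\Pi_m\zeta^m\Big)^{-1}.$$
On $|\zeta|\le10$ the sum over $m\ge2$ is $O(\rho)$, with an absolute constant. By Rouché's theorem, the expression in brackets has exactly one zero $\zeta(\beta)=\beta+O(\rho)$ in this disc. The zero is analytic in $\beta$ and real for real $\beta$. Put $g=-\log\zeta(\beta)$. Cauchy's formula on $|\zeta|=10$ gives, uniformly in $\beta$,
$$z_n(\beta)=A(\beta)\,e^{ng(\beta)}\big(1+O(2^{-n})\big), \tag{4.4}$$
where $A=1+O(\rho)$ is analytic.

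On $|\beta-e|\le3/4$, the function $g+\log\beta$ and its first two derivatives are $O(\rho)$. Therefore
$$g(\beta)-(\beta-1/D)g'(\beta)=1-\log\beta+O(\rho),$$
and the left side vanishes at some real $\beta_*=e+O(\rho)$. Define
$$\lambda=\beta_*-1/D,\qquad\kappa=-g'(\beta_*)=e^{-1}+O(\rho),\qquad\sigma^2=g''(\beta_*)=e^{-2}+O(\rho).$$
Then $g(\beta_*)+\lambda\kappa=0$. For complex $|\theta|\le1/2$, (4.4) gives
$$\nu_n(e^{\theta Y_n})=z_n(\beta_*-\theta)\,e^{(\lambda-\theta)\kappa n}=A(\beta_*-\theta)\exp\!\Big(n\big(\tfrac12\sigma^2\theta^2+O(|\theta|^3)\big)\Big)\big(1+O(2^{-n})\big).$$
Taking $\theta$ imaginary and of order $n^{-1/2}$ proves (1). Both parts of an optimal path are optimal, which proves (2). For (3), apply (2) at $i$ and $j$, and use the last display on each of the three pieces. ∎

By (4.1) and (1), the expected number of optimal $n$-step paths from a given vertex satisfies
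$$\mathbf E\,\#\{\gamma\text{ optimal}:\ Y_n\le y\}=\nu_n\big(e^{\lambda Y_n};\,Y_n\le y\big)\le Ce^{\lambda y}. \tag{4.5}$$
Turning the graph upside down, we also get
$$\mathbf P[\tau(o,n)\le\kappa n+y]\le Ce^{\lambda y}. \tag{4.6}$$

### 4.2. Building optimal paths

A *block* is a finite sequence of weights. Let $M\ge1$ be a large constant. Call a block *regular* in either of two cases:

- it consists of one weight, which is at most $\kappa$;
- it has length $\ell\ge M$, and $Y_r\le M+r$ and $Y_\ell-Y_{\ell-r}\le M+r$ for all $r\le\ell$.

Let $\mathcal B_\ell^\pm$ be the set of regular blocks of length $\ell$ such that
$$\max_{k\le\ell}|Y_k|\le M\sqrt\ell\qquad\text{and}\qquad\pm Y_\ell\ge\sqrt\ell .$$

**Lemma 4.2.** *One can fix $M$ so that $\nu_\ell(\mathcal B_\ell^\pm)\ge c$ for all large $\ell$.*

*Proof.* By Lemma 4.1(1), $\nu_\ell(\pm Y_\ell\ge\sqrt\ell)$ has a positive limit. By Lemma 4.1(3) with a small fixed $\theta>0$, the blocks of length $\ell\ge M$ that are not regular have mass at most $C\sum_re^{-c(M+r)}\le Ce^{-cM}$.

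Taking $\theta=\pm\frac12(j-i)^{-1/2}$ in the same bound gives $\nu_\ell((Y_j-Y_i)^4)\le C(j-i)^2$. Bisect $[0,\ell]$ repeatedly. The largest increment of $Y$ over an interval of generation $l$ then has $L^4(\nu_\ell)$ norm at most $C2^{-l/4}\sqrt\ell$. Summing over $l$ and applying Markov's inequality gives $\nu_\ell(\max_k|Y_k|>M\sqrt\ell)\le CM^{-4}$. Now take $M$ large. ∎

Let $\tilde q_n(\omega)\le q_n(\omega)$ be the conditional probability, given its weights, that the uniformly chosen path $\gamma$ is contained in $T(o)$.

**Lemma 4.3.** *Let $\omega\in(0,\infty)^n$ be a concatenation of $m$ regular blocks $\omega^1,\dots,\omega^m$ of lengths $\ell_1,\dots,\ell_m$. Then*
$$q_n(\omega)\ge c^m\prod_lq_{\ell_l}(\omega^l).$$
*If in addition $Y_k\le-\min\{\kappa k/2,\ n^{1/4}\}$ for all $k\le n$, then the same bound holds for $\tilde q_n(\omega)$.*

*Proof.* Condition on $\gamma$ and its weights. The events $V_{ij}^c$ are increasing in the outside weights, so Harris' inequality applies to them.

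Suppose $[i,j]$ has length $r$ and contains a junction of two blocks in its interior. Regularity gives $S_j-S_i\le3r+2M$. By (4.2),
$$\mathbf P[V_{ij}]\le(5e\rho)^r\le2^{-r}\quad\text{if }r\ge M,\qquad\mathbf P[V_{ij}^c]\ge e^{-5M}\quad\text{if }r<M.$$
Each junction lies inside fewer than $r$ intervals of length $r$. So the product of $\mathbf P[V_{ij}^c]$ over all intervals that cross a junction is at least $c^m$. The remaining events say that each block is optimal. Averaging over the independent steps of $\gamma$ proves the first claim.

An optimal path from $(o,0)$ lies in $T(o)$ if $\tau^\gamma(\gamma_k)>S_k$ for all $1\le k\le n$. These events are also increasing in the outside weights. Deleting edges only increases passage times, so by (4.6) the $k$-th event fails with probability at most $Ce^{\lambda Y_k}$. It also holds with probability at least $e^{-S_k}\ge e^{-k}$, since it holds when all other edges entering $\gamma_k$ are heavier than $S_k$. Under our assumption, $\sum_ke^{\lambda Y_k}\le C$ and $Y_k\to-\infty$ as $k\to\infty$, uniformly in $n\ge k$. Hence the product of the probabilities of these events is at least $c$. Harris' inequality completes the proof. ∎

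**Lemma 4.4.** *Let $\mathcal E\subset(0,\infty)^n$ be measurable, and suppose that $Y_n-Y_k\le y$ for all $\omega\in\mathcal E$ and all $0\le k\le n$. Let $N$ be the number of optimal paths from $(o,0)$ with weights in $\mathcal E$, or the number of those which lie in $T(o)$. Then*
$$\mathbf P[N\ge1]\ge\frac{\mathbf EN}{1+Cne^{\lambda y}}.$$

*Proof.* Almost surely, two optimal paths from the same vertex never meet again after they separate. Fix $\gamma$ and its weights. Let $Z$ be the number of pairs $(k,u)$, with $k<n$ and $u$ at level $n$, such that $u$ can be reached from $\gamma_k$ using no edge of $\gamma$ in time at most $\kappa(n-k)+y$. If $\gamma$ is counted by $N$, then $N\le1+Z$.

By (4.5), $\mathbf EZ\le Cne^{\lambda y}$. The variable $Z$ is decreasing in the outside weights, while the event that $\gamma$ is counted is increasing in them. Harris' inequality gives $\mathbf EN^2\le(1+Cne^{\lambda y})\,\mathbf EN$. The claim follows from the Cauchy–Schwarz inequality. ∎

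We shall build sets $\mathcal E$ one block at a time. To append a block of length $\ell$ *steered towards $y_0$* means to take it from $\mathcal B_\ell^-$ if the current value of $Y$ is at least $y_0$, and from $\mathcal B^+_\ell$ otherwise.

While the distance from $Y$ to $y_0$ exceeds $M\sqrt\ell$, each such block reduces it by at least $\sqrt\ell$. Once the distance is at most $M\sqrt\ell$, it remains so at the junctions, and it is at most $2M\sqrt\ell$ between them.

Suppose $\mathcal E$ is built from $m$ regular blocks of prescribed lengths. Suppose also that each block is taken from a set of $\nu$-mass at least $c$, which may depend on the earlier blocks. Then (4.1) and Lemma 4.3 give
$$\mathbf EN\ge c^m\inf_{\mathcal E}e^{\lambda Y_n}. \tag{4.7}$$
When $N$ counts paths in $T(o)$, this requires the additional assumption of Lemma 4.3.

### 4.3. The position of the front

**Lemma 4.5.** *For all $k\ge1$, we have $\mathbf P[\tau(o,k)\le\kappa k+Ck^{1/5}]\ge\exp(-Ck^{1/5})$.*

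*Proof.* We may assume that $k$ is large. Put $\ell=\lceil k^{2/5}\rceil$, and build $\mathcal E\subset(0,\infty)^k$ in three stages.

1. Take $\lceil5M\sqrt\ell\,\rceil$ blocks from $\mathcal B_\ell^+$. During this stage $Y\ge-M\sqrt\ell$. It ends at a value $y_0$ with $5M\ell\le y_0\le C\ell$.
2. Take blocks with lengths in $[\ell^2,2\ell^2]$, steered towards $y_0$. During this stage $|Y-y_0|\le3M\ell$, so $0\le Y\le C_2\ell$ for a constant $C_2$.
3. Take $\lceil C_2\sqrt\ell\,\rceil$ blocks of length $\ell$, steered towards $0$. During this stage $Y\ge-2M\sqrt\ell$, and at its end $|Y|\le M\sqrt\ell$.

The first and third stages have total length $O(k^{3/5})$, so the lengths in the second stage can be chosen to make the total exactly $k$. The number of blocks is $O(k^{1/5})$.

Apply (4.7) and Lemma 4.4, with $y=3M\sqrt\ell$. With probability at least $\exp(-Ck^{1/5})$, some path of $k$ steps from $(o,0)$ has weight at most $\kappa k+M\sqrt\ell$. Turning the graph upside down finishes the proof. ∎

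**Lemma 4.6.** *For large $n$, all $1\le k\le n$ and all $W\ge n^{1/4}$,*
$$\mathbf P\big[|\tau(o,k)-\kappa k|>W\big]\le Ce^{-cW}.$$

*Proof.* The lower tail is (4.6). For the upper tail put $j=\lfloor W/(4D)\rfloor$. A fixed path of at most $j$ edges has weight more than $2Dj$ with probability at most $e^{-cj}$. Since $2Dj\le W/2$, this settles the case $k\le j$.

Let $k>j$, and let $F$ be the indicator of the event $\tau(o,k-j)\le\kappa(k-j)+W/2$. By Lemma 4.5, $p=\mathbf EF\ge\exp(-Cn^{1/5})$. By Lemma 2.3, $\mathcal P^jF$ has mean $p$ and variance at most $\rho^{2j}p$. So it vanishes with probability at most $\rho^{2j}/p\le Ce^{-cW}$.

If $\mathcal P^jF>0$, there is a path of $j$ steps to $(o,k)$ from a vertex $u$ at level $k-j$ with $\tau(u)\le\kappa(k-j)+W/2$. We can choose this path using only the weights below level $k-j$. Its own weight is then at most $W/2$, except with probability $e^{-cj}$. ∎

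*Proof of Theorem 1.2.* For the lower bound, put $\ell=\lceil n^{2/3}\rceil$ and $\ell_0=\lceil6M\sqrt\ell/\kappa\rceil$. Start with $\ell_0$ blocks of length one, each with weight at most $\kappa/2$. The set of such blocks has positive $\nu_1$-mass. Up to step $\ell_0$ we have $Y_k\le-\kappa k/2$, and the value $y_0=Y_{\ell_0}$ lies in $[-C\sqrt\ell,\,-3M\sqrt\ell]$.

Append $\lceil n/\ell\rceil$ blocks of length $\ell$, steered towards $y_0$. During these blocks
$$-C\sqrt\ell\le Y_k\le-M\sqrt\ell .$$
The total length lies between $n$ and $2n$, so the additional assumption of Lemma 4.3 holds for large $n$. There are $O(n^{1/3})$ blocks.

Let $N$ count the paths in $T(o)$ with these weights. By (4.7), $\mathbf EN\ge\exp(-Cn^{1/3})$. Lemma 4.4 applies with $y=Cn^{1/3}$ and gives
$$\mathbf P[h(T(o))\ge n]\ge\mathbf P[N\ge1]\ge\exp(-Cn^{1/3}).$$

For the upper bound, put $W=\varepsilon n^{1/3}$, with $\varepsilon>0$ to be chosen. By Lemmas 2.1 and 4.6, the probability that $T(o)$ contains a vertex $v$ at some level $k\le n$ with $|\tau(v)-\kappa k|>W$ is at most $Cne^{-cW}$.

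If this does not happen and $h(T(o))\ge n$, then there is an optimal path from $(o,0)$ with $|Y_k|\le W$ for all $k\le n$. By (4.1), the expected number of such paths is at most
$$e^{\lambda W}\,\nu_n\Big(\max_{k\le n}|Y_k|\le W\Big).$$
By Lemma 4.1(1), there is a constant $C_3$, not depending on $\varepsilon$, such that $\ell=\lceil C_3W^2\rceil$ satisfies $\nu_\ell(|Y_\ell|\le2W)\le1/2$ for large $n$. Cut the path into blocks of length $\ell$ and use Lemma 4.1(2). This gives
$$\mathbf P[h(T(o))\ge n]\le Cne^{-cW}+Ce^{\lambda W}2^{-\lfloor n/\ell\rfloor}.$$
Here $n/\ell\sim n^{1/3}/(C_3\varepsilon^2)$ and $\lambda W=\lambda\varepsilon n^{1/3}$. For small $\varepsilon$, both terms are at most $\exp(-c'n^{1/3})$ with $c'>0$. ∎

## 5. Tree width and shape

*Proof of Theorem 1.3.* By Lemma 2.1, the expected number of vertices of $T$ below level $n$ is $n$. Hence
$$\mathbf P[|T|\ge k]\le\mathbf P[h(T)\ge n]+n/k. \tag{5.1}$$
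By Theorem 1.1 or Theorem 1.2, the first term decays faster than every power of $n$. Taking $n=\lceil k^\varepsilon\rceil$ gives $\mathbf P[|T|\ge k]\le C_\varepsilon k^{-1+\varepsilon}$ for every $\varepsilon>0$. So $\mathbf E[w(T)^p]\le\mathbf E[|T|^p]<\infty$ for $p<1$.

The converse is the argument of [2, Theorem 1.2]. We have $w_n(T)\to0$ almost surely, while $\mathbf E[w_n(T)]=1$. By dominated convergence, $w(T)$ cannot be integrable. ∎

**Remark 5.1.** Optimizing $n$ in (5.1) gives more explicit bounds for large $k$. On a group of exponential growth, $\mathbf P[|\overline T(o)|\ge k]\le k^{-1}e^{C\sqrt{\log k}}$. When $\rho\le\rho_0$, we have $\mathbf P[|\widehat T(o)|\ge k]\le Ck^{-1}\log^3k$.

*Proof of Theorem 1.4.* Let $F$ be either passage time. It is bounded by the weight of a fixed path, so $F\in L^2$. For $s\in\Sigma$, the translate $F_s$ is the same passage time with $o$ replaced by $s$. By the triangle inequality, $|F-F_s|$ is at most the sum of the weights of two fixed edges. By Lemma 2.3,
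$$(1-\rho)\operatorname{Var}F\le\mathbf E\big[F(F-\mathcal PF)\big]=\frac1{2D}\sum_{s\in\Sigma}\mathbf E\big[(F-F_s)^2\big]\le2m_2 .\qquad∎$$

**Remark 5.2.** We expect Theorem 1.2 to hold in both models on every nonamenable Cayley graph, but we have not proved this. The assumption $\rho\le\rho_0$ is used to show that long detours around an optimal path are exponentially unlikely. Proving this in general appears to be a first-passage analogue of the operator threshold inequality $p_c<p_{2\to2}$ for percolation, which was recently announced in [15].
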